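\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tcolorbox}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\BlEx}{BlEx}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathsf{Z}}

\title[Lifting blocks by linear algebra]{Lifting blocks in families of finite-dimensional algebras by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite flat algebra with split generic fiber over a normal domain, Thiel proved that the blocks of each fiber are the reductions of the blocks of the corresponding localization. We give a short proof using eigenvalues, the Cayley--Hamilton theorem and Nakayama's lemma. It needs no henselization, completion, descent or prior theorem on lifting idempotents. It covers Thiel's most general version, with a unibranch base and a block-split generic fiber, and shows that flatness can be weakened to torsion-freeness. The block stratification and the description of blocks by central characters follow in a few lines each, the latter without M\"uller's theorem.
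\end{abstract}

\maketitle

\section{Introduction}

The identity of a finite-dimensional algebra is in a unique way a sum of pairwise orthogonal primitive central idempotents. These \emph{block idempotents} cut the algebra into indecomposable factors, its \emph{blocks}, and distribute the simple modules among them. When the algebra depends on parameters, so do its blocks, and one would like to compare them for different values of the parameters.

To fix notation, let $R$ be an integral domain with fraction field $K$ and let $A$ be a \emph{finite} $R$-algebra, that is, one which is finitely generated as an $R$-module. For $\fp \in \Spec(R)$ with residue field $\kk(\fp)$, the localization $A_\fp$ maps both to the \emph{fiber} $A(\fp) = \kk(\fp) \otimes_R A$ and to the \emph{generic fiber} $A^K = K \otimes_R A$. If the block idempotents of every $A(\fp)$ lift to $A_\fp$, they can all be compared inside $A^K$. Over a local ring which is not henselian such lifts need not exist. The main theorem of Thiel's paper \cite{Thi} says that they do exist under mild hypotheses. Our purpose is to prove this theorem by linear algebra.

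\subsection{The setting}
The standing hypotheses in the introduction of \cite{Thi} are that $R$ is noetherian and normal, that $A$ is finite flat, and that $A^K$ is split. We work with weaker ones. A local domain is \emph{unibranch} if its integral closure in its fraction field is local; a normal local domain trivially has this property. The algebra $A^K$ is \emph{block-split} if its number of blocks is unchanged by field extensions; split algebras are block-split, see Lemma \ref{lem:split}. Finally, a flat $R$-module is torsion-free. No ring is assumed to be noetherian.

\subsection{Blocks of specializations}
We prove the following as Corollary \ref{cor:main}.

\begin{thm} \label{thm:main}
Let $A$ be a finite torsion-free algebra over an integral domain $R$, with block-split generic fiber. If $\fp \in \Spec(R)$ and $R_\fp$ is unibranch, then $A_\fp \twoheadrightarrow A(\fp)$ induces a bijection between the block idempotents. In particular, this holds for every $\fp$ if $R$ is normal, $A$ is finite flat, and $A^K$ splits.
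\end{thm}

The last sentence is \cite[Theorem 1.1]{Thi}. For flat $A$ the general statement is \cite[Proposition 4.2]{Thi}.

The proof runs as follows. Lift a central idempotent of $A(\fp)$ to an arbitrary element $a \in A_\fp$. Over an algebraic closure of $K$, each eigenvalue of $a$ is congruent to $0$ or to $1$ modulo a fixed prime above $\fp$. Let $e$ be the spectral projection for the eigenvalues congruent to $1$. The eigenvalues of the commutator map $[a,-]$ are all congruent to $0$, and this forces $e$ to be central, hence defined over $K$. In the identity
\[
(a-e)(a+e-1) = a^2-a
\]
the second factor has unit determinant and the right-hand side vanishes modulo $\fp$. Nakayama's lemma then shows that $e$ lies in $A_\fp$ and is the required lift.

\subsection{An example}
Let $R = \mathbb{Z}_{(2)}$ and let $A$ be the group ring of the symmetric group $\mathrm{S}_3$. Let $\sigma$ be a $3$-cycle and $\tau$ a transposition. The element $a = \sigma + \sigma^2 + 2\tau$ is neither central nor idempotent, but modulo $2$ it is both. Its eigenvalues are $4$ and $0$ on the two one-dimensional representations, and $1$ and $-3$ on the two-dimensional one. The odd eigenvalues fill a whole block of $A^K$. The projection onto them is $e = \frac{1}{3}(2-\sigma-\sigma^2)$, which lies in $A$ and is congruent to $a$ modulo $2$.

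\subsection{Block stratification and central characters}
The proof of Theorem \ref{thm:main} is complete at the end of \S\ref{sec:spec}. In \S\S\ref{sec:strat}--\ref{sec:nonsplit} we recover the other five theorems stated in the introduction of \cite{Thi}. They concern the stratification of $\Spec(R)$ by block structures, the purity of the exceptional locus, the determination of all block structures by those in codimension one, the criterion by central characters, and the semicontinuity of the number of blocks. We do not treat decomposition matrices.

\subsection{Remark}
The proof in \cite[\S4]{Thi} passes to the henselization of $R_\fp$. It uses that the henselization is faithfully flat with the same residue field, that it is a domain precisely when $R_\fp$ is unibranch \cite[IX]{Ray}, that idempotents and blocks lift over henselian rings, and a descent theorem for blocks proved for the purpose. Bonnaf\'e and Rouquier \cite[Appendix D]{BR} treat free algebras over noetherian normal domains by way of the center. That route rests on the fact that the blocks of $A(\fp)$ are already visible in $\kk(\fp) \otimes_R \ZZ(A)$, see \cite[Proposition D.1.2]{BR}. This is a form of M\"uller's theorem \cite{Mue}, which is also the basis of \cite[\S5]{Thi}. Our proof uses none of these results. For earlier work under stronger hypotheses we refer to Donkin and Tange \cite{DT}, Geck and Pfeiffer \cite[Chapter 7]{GP}, and Chlouveraki \cite[Chapter 2]{Chl}.

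The individual devices in our proof are classical. Constructing an idempotent as a polynomial in an arbitrary lift, from a coprime factorization, is Azumaya's method for henselian rings \cite{Azu}; see \cite{ALP} for an elementary treatment of such rings. Proving centrality by the vanishing of the two off-diagonal Peirce components is the usual argument over complete rings, cf.\ Dade \cite{Dad}. The identity displayed above is the one behind the uniqueness part of Hensel's lemma for $t^2-t$. The use of normality to control characteristic polynomials is familiar from decomposition maps \cite[Chapter 7]{GP}. What we have not found in the literature is their combination: the idempotent is constructed and shown to be central over a \emph{field}, and a single determinant then shows that it lies in $A_\fp$. The argument in \S\ref{sec:strat} is a shortened form of that in \cite[Appendix D]{BR} and \cite[\S3]{Thi}, and \S\ref{sec:nonsplit} follows the idea of \cite[\S7]{Thi}.

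\setcounter{tocdepth}{1}
\tableofcontents

\section{Base change of blocks} \label{sec:base}

The central idempotents of a ring are partially ordered by setting $e \leq f$ if $e(1-f)=0$, and the block idempotents are the minimal non-zero ones. As in \cite{Thi}, a ring morphism is \emph{block bijective} if it induces a bijection between the block idempotents. We write $\ZZ(A)$ for the center of $A$ and $A^L = L \otimes_R A$ for a scalar extension.

\begin{tcolorbox}
In all that follows, $R$ is an integral domain with fraction field $K$, the field $F$ is an algebraic closure of $K$, and $S$ is the integral closure of $R$ in $F$. The $R$-algebra $A$ is finite and torsion-free.
\end{tcolorbox}

Thus $A \subseteq A_\fp \subseteq A^K \subseteq A^F$. The eigenvalues and the characteristic polynomial of an element of $A^F$ are those of left multiplication by it. We denote the block idempotents of $A^K$ by $(c_i)_{i \in I}$. The next lemma is standard.

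\begin{lem} \label{lem:split}
If $A^K$ is split, it is block-split. If $A^K$ is block-split, every central idempotent of $A^F$ lies in $A^K$.
\end{lem}

\begin{proof}
The algebra $Z_i = \ZZ(A^K)c_i$ is finite-dimensional and local. If $A^K$ splits, $Z_i$ acts by scalars on a simple module of the block, so its residue field is $K$. Then $L \otimes_K Z_i$ is local for every extension field $L$, and these algebras are the factors of $\ZZ(A^L)$. This proves the first claim. If $A^K$ is block-split, no $c_i$ decomposes further in $\ZZ(A^F)$, so every central idempotent of $A^F$ is a sum of some of the $c_i$.
\end{proof}

Besides linear algebra and the basic properties of integral elements, the proof of Theorem \ref{thm:main} uses three textbook facts. Let $V$ be a finitely generated $R$-module.
\begin{itemize}
\item \emph{Cayley--Hamilton} \cite[Proposition 2.4]{AM}. If $\fa$ is an ideal of $R$, an endomorphism $\varphi$ of $V$ with $\varphi(V) \subseteq \fa V$ satisfies an equation $\varphi^d + r_1 \varphi^{d-1} + \dots + r_d = 0$ with all $r_i \in \fa$.
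\item \emph{Nakayama's lemma} \cite[Corollary 2.7]{AM}. If $R$ is local with maximal ideal $\fm$ and $W$ is a submodule with $V = W + \fm V$, then $V=W$.
\item In an integral extension of commutative rings, maximal ideals contract to maximal ideals \cite[Corollary 5.8]{AM}.
\end{itemize}

\section{Blocks of specializations} \label{sec:spec}

We begin with a local base ring.

\begin{prop} \label{prop:lift}
Suppose that $R$ is local and unibranch, with maximal ideal $\fm$, and that $A^K$ is block-split. Then every central idempotent of $A/\fm A$ is the image of a central idempotent of $A$.
\end{prop}

\begin{proof}
Fix a maximal ideal $\fM$ of $S$. It contains $\fm$, and congruences will be taken modulo $\fM$. We first note:
\begin{equation} \label{eq:small}
\text{the eigenvalues on $A^F$ of an $R$-linear map $A \to \fm A$ lie in $\fM$.}
\end{equation}
Indeed, by Cayley--Hamilton such an eigenvalue satisfies a monic equation with lower coefficients in $\fm$, so it lies in $S$ and a power of it lies in $\fM$.

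Let $a \in A$ represent the given central idempotent, so that $a^2-a \in \fm A$ and $[a,A] \subseteq \fm A$.

\smallskip
\emph{Construction of $e$.} If $\lambda$ is an eigenvalue of $a$, then $\lambda^2-\lambda \in \fM$ by \eqref{eq:small}. Hence $\lambda \in S$, and $\lambda \equiv 1$ or $\lambda \equiv 0$. Factor the minimal polynomial of $a$ over $F$ as $gh$, where the roots of $g$ are $\equiv 1$ and those of $h$ are $\equiv 0$. The Chinese remainder theorem gives an idempotent $e \in F[a]$ with
\[
g(a)\,e = 0 = h(a)\,(1-e) .
\]

\emph{The idempotent $e$ is central.} On $eA^F(1-e)$, left and right multiplication by $a$ are commuting operators, annihilated by $g$ and $h$ respectively. If this space were non-zero, they would have a common eigenvector. This would be an eigenvector of $[a,-]$ with eigenvalue $\equiv 1$, contrary to \eqref{eq:small}. So $eA^F(1-e)=0$, and symmetrically $(1-e)A^Fe=0$. Thus $e$ is central, and $e \in A^K$ by Lemma \ref{lem:split}.

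\smallskip
\emph{The idempotent $e$ lies in $A$.} The element $u = a+e-1$ of $A^K$ acts as $a$ on $eA^F$ and as $a-1$ on $(1-e)A^F$, so its eigenvalues lie in $S$ and are $\equiv \pm 1$. Its characteristic polynomial therefore has coefficients in $\widetilde{R} = S \cap K$ and constant term outside $\fM$. By hypothesis $\widetilde{R}$ is local. Its maximal ideal is $\fM \cap \widetilde{R}$, so the constant term is a unit of $\widetilde{R}$, and Cayley--Hamilton gives an inverse $u^{-1} \in \widetilde{R}[u]$. In fact $u^{-1} \in R[u]$. (For normal $R$ there is nothing to prove. In general $\widetilde{R}[u]$ is integral over $R$, so $u^{-1}$ satisfies a monic equation over $R$ of some degree $d$; multiply it by $u^{d-1}$.)

Now $B = A+Ae$ is a finite $R$-subalgebra of $A^K$. It contains $u$, hence $u^{-1}$. From $(a-e)u = a^2-a$ we obtain
\[
a-e = (a^2-a)\,u^{-1} \in \fm B .
\]
Therefore $B = A + A(a-e) = A + \fm B$, and $B=A$ by Nakayama's lemma. So $e \in A$ and $a-e \in \fm A$.
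\end{proof}

\begin{cor} \label{cor:main}
Suppose that $A^K$ is block-split, and let $\fp \in \Spec(R)$ be such that $R_\fp$ is unibranch. Then $A_\fp \twoheadrightarrow A(\fp)$ induces an isomorphism between the posets of central idempotents. In particular, it is block bijective.
\end{cor}

\begin{proof}
Surjectivity is Proposition \ref{prop:lift} for the $R_\fp$-algebra $A_\fp$. If a central idempotent $c$ lies in $\fp A_\fp$, then $A_\fp c = \fp A_\fp c$, so $c=0$ by Nakayama's lemma. Taking $c=e(1-f)$, we see that two central idempotents satisfy $e \leq f$ if and only if their images do. This also gives injectivity.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
For torsion-free algebras the hypothesis on the base cannot be weakened. Suppose that $R$ is local and that $\widetilde{R}$ has two distinct maximal ideals. Choose $x$ in one of them but not in the other. Then $A=R[x]$ is a finite torsion-free $R$-algebra with $A^K=K$, and it has one block. But the commutative artinian ring $A/\fm A$ has at least two maximal ideals, hence at least two blocks.
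\end{rem}

\section{Block stratification} \label{sec:strat}

\begin{tcolorbox}
For the rest of the paper, $A$ is finite flat over $R$.
\end{tcolorbox}

Each $A_\fp$ is then free over $R_\fp$, since finitely generated flat modules over local rings are free \cite[Theorem 7.10]{Mat}. For $J \subseteq I$ put
\[
c_J = \sum_{i \in J} c_i, \qquad D_J = \{ \fp \in \Spec(R) \mid c_J \notin A_\fp \} .
\]
The set $D_J$ is closed, being the zero locus of the non-zero ideal $\{ r \in R \mid rc_J \in A\}$. The central idempotents of $A_\fp$ are exactly the $c_J$ it contains. So its block idempotents define a partition $\Bl_A(\fp)$ of $I$, characterized by
\begin{equation} \label{eq:partition}
J \text{ is a union of members of } \Bl_A(\fp) \iff \fp \notin D_J .
\end{equation}
Whenever Theorem \ref{thm:main} applies, this partition also describes the blocks of $A(\fp)$.

We write $\sP' \leq \sP$ if the partition $\sP'$ is coarser than or equal to $\sP$. The meet $\bigwedge$ is the finest common coarsening, and the empty meet is the partition into singletons. Let $\BlEx(A)$ be the set of $\fp$ for which $\Bl_A(\fp)$ is not the partition into singletons. By \eqref{eq:partition} it is the union of all the $D_J$.

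\begin{thm}[{\cite[Theorems 1.2--1.4]{Thi}}] \label{thm:strat} \leavevmode
\begin{enumerate}
\item[(a)] For every partition $\sP$ of $I$, the locus where $\Bl_A(\fp) \leq \sP$ is closed, and the locus where $\Bl_A(\fp) = \sP$ is open in it. The latter loci thus stratify $\Spec(R)$, and $\fp \mapsto \#\Bl_A(\fp)$ is lower semicontinuous.
\item[(b)] Let $R$ be a Krull domain, for instance a noetherian normal domain. Then $\BlEx(A)$ is the union of the zero loci of finitely many height one primes $\fq_1,\dots,\fq_n$, where $n \geq 0$, and for every $\fp \in \Spec(R)$ we have
\[
\Bl_A(\fp) = \bigwedge_{\fq_k \subseteq \fp} \Bl_A(\fq_k) .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{eq:partition}, the first locus is the intersection of the $D_J$ over all $J$ which are not unions of members of $\sP$. So it is closed. The second is obtained from it by removing the corresponding closed loci for the finitely many $\sP' < \sP$. The locus where $\#\Bl_A(\fp) \leq m$ is the union of the closed loci for the partitions with at most $m$ members.

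(b) For a Krull domain, $R_\fp$ is the intersection in $K$ of the $R_\fq$ over the height one primes $\fq \subseteq \fp$, and a non-zero element of $R$ lies in only finitely many height one primes \cite[\S12]{Mat}. Since $A_\fp$ is free, it is the intersection in $A^K$ of the corresponding $A_\fq$. Hence $\fp \in D_J$ if and only if $D_J$ contains a height one prime $\fq \subseteq \fp$, and $D_J$ contains only finitely many height one primes. Let $\fq_1,\dots,\fq_n$ be the height one primes lying in some $D_J$. The claim on $\BlEx(A)$ follows. By \eqref{eq:partition}, a set $J$ is a union of members of $\Bl_A(\fp)$ if and only if it is a union of members of $\Bl_A(\fq_k)$ for each $\fq_k \subseteq \fp$. This property characterizes the meet.
\end{proof}

\section{Blocks via central characters} \label{sec:char}

\begin{tcolorbox}
In this section only, $R$ is normal and $A^K$ is split.
\end{tcolorbox}

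We saw in Lemma \ref{lem:split} that $\ZZ(A^K)c_i$ is local with residue field $K$. So an element $z \in \ZZ(A)$ has a single eigenvalue $\Omega_i(z)$ on $c_iA^K$, and it lies in $K$. It is the scalar by which $z$ acts on the simple modules of this block. Being integral over $R$, it lies in $R$.

\begin{thm}[{\cite[Theorem 1.5]{Thi}}] \label{thm:char}
Two indices $i,j \in I$ lie in the same member of $\Bl_A(\fp)$ if and only if $\Omega_i(z) \equiv \Omega_j(z) \bmod \fp$ for all $z \in \ZZ(A)$.
\end{thm}

\begin{proof}
Let $J$ be the member containing $i$, and choose $s \in R \setminus \fp$ with $sc_J \in A$. If the congruences hold, then $\Omega_j(sc_J) \equiv \Omega_i(sc_J) = s \not\equiv 0 \bmod \fp$, so $j \in J$.

Conversely, let $j \in J$ and $z \in \ZZ(A)$. On the free $R_\fp$-module $c_JA_\fp$, the characteristic polynomial of $z$ is
\[
\prod_{l \in J} \bigl(t-\Omega_l(z)\bigr)^{\dim_K c_lA^K} .
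\]
So the residues of $\Omega_i(z)$ and $\Omega_j(z)$ are eigenvalues of $z$ on $c_JA(\fp)$. Since $z$ is central, the primary decomposition of $c_JA(\fp)$ with respect to $z$ is a decomposition into two-sided ideals. But $c_JA(\fp)$ is a block by Corollary \ref{cor:main}. Hence there is only one summand, and the two residues agree.
\end{proof}

\section{Semicontinuity without splitting} \label{sec:nonsplit}

Now $R$ is again an arbitrary integral domain, and nothing is assumed about $A^K$. Let $b(\fp)$ be the number of blocks of $A(\fp)$ after extending scalars to an algebraic closure of $\kk(\fp)$.

\begin{cor} \label{cor:semicont}
The function $b$ is lower semicontinuous on $\Spec(R)$.
\end{cor}

\begin{proof}
The domain $S$ is normal with fraction field $F$, and $A^S$ is a finite flat $S$-algebra with split generic fiber. By Corollary \ref{cor:main} and Theorem \ref{thm:strat}(a), the set $Y_m$ of all $\fP \in \Spec(S)$ such that $A^S(\fP)$ has at most $m$ blocks is closed. Every monic polynomial over $S$ is a product of linear factors over $S$, so $\kk(\fP)$ is an algebraic closure of $\kk(\fP \cap R)$. Thus $A^S(\fP)$ has $b(\fP \cap R)$ blocks. As $S$ is integral over $R$, the map $\Spec(S) \to \Spec(R)$ is surjective and closed \cite[Theorems 5.10 and 5.11]{AM}. The locus where $b \leq m$ is the image of $Y_m$, so it is closed.
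\end{proof}

If $R$ is of finite type over an algebraically closed field, the residue fields at its closed points are algebraically closed. At these points $b$ counts the blocks of the fiber itself, and Corollary \ref{cor:semicont} gives \cite[Theorem 1.6]{Thi}.

\begin{thebibliography}{99}

\bibitem{ALP} M. E. Alonso, H. Lombardi, and H. Perdry, \emph{Elementary constructive theory of Henselian local rings}, Math. Log. Q. \textbf{54} (2008), 253--271; arXiv:2202.06595.

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{Azu} G. Azumaya, \emph{On maximally central algebras}, Nagoya Math. J. \textbf{2} (1951), 119--150.

\bibitem{BR} C. Bonnaf\'e and R. Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764. Earlier version: \emph{Cellules de Calogero--Moser}, arXiv:1302.2720.

\bibitem{Chl} M. Chlouveraki, \emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Mathematics 1981, Springer, 2009; arXiv:0807.1476.

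\bibitem{Dad} E. C. Dade, \emph{Block extensions}, Illinois J. Math. \textbf{17} (1973), 198--272.

\bibitem{DT} S. Donkin and R. Tange, \emph{The Brauer algebra and the symplectic Schur algebra}, Math. Z. \textbf{265} (2010), 187--219; arXiv:0806.4500.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mue} B. J. M\"uller, \emph{Localization in non-commutative Noetherian rings}, Canad. J. Math. \textbf{28} (1976), 600--610.

\bibitem{Ray} M. Raynaud, \emph{Anneaux locaux hens\'eliens}, Lecture Notes in Mathematics 169, Springer, 1970.

\bibitem{Thi} U. Thiel, \emph{Blocks in flat families of finite-dimensional algebras}, Pacific J. Math. \textbf{295} (2018), 191--240; arXiv:1510.06181. Numbering refers to the version of December 2017.

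\end{thebibliography}

\end{document}
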